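# Counting Arbitrary Subgraphs in Random Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** A graph with $m$ edges has $O(m^{\rho(H)})$ copies of a fixed pattern $H$, where $\rho(H)$ is the fractional edge cover number. If there are at least $T$ copies, their number can be estimated in $\widetilde O(m^{\rho(H)}/T)$ space with three passes over the edges. One adversarially ordered pass is provably not enough.

We show that one randomly ordered pass is enough, for every $H$ and, more generally, for every natural join. The algorithm also returns a nearly uniform copy. We prove a matching lower bound for all even cycles of length at least six and for a class of joins. Finally, for every clique on at least four vertices and every cycle on at least five, we find the exact exponent of $T$ at which sublinear space becomes possible.

## 1 Introduction

When the edges of a graph arrive in random order, one pass can do work that would otherwise take several passes or far more memory. Examples include property testing in bounded degree graphs [MMPS17], counting components [PS18], estimating matching size [FHM26] and simulating random walks [KKP22]. This paper concerns subgraph counting, the problem with which the study of graph streams began [BKS02].

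The benchmark for a general pattern $H$ is $\widetilde O(m^{\rho(H)}/T)$ space, where $T$ is a lower bound on the number of copies. Assadi, Kapralov and Khanna [AKK19] reached it with a number of passes that grows with $H$, and Fichtenberger and Peng [FP22] with three passes. It cannot be reached in one adversarial pass, where cliques and odd cycles have lower bounds of order $(m^{\rho(H)}/T)^2$ [BC17]. Random order is known to help for triangles [CJ17, MV20]. To our knowledge, the general question has remained open:

> Can every pattern be counted in $\widetilde O(m^{\rho(H)}/T)$ space in a single random order pass?

We show that it can. Our starting point is the method that Kallaugher, Kapralov and Price [KKP22] developed for random walks.

**Our results.** The pattern is fixed throughout, and hidden constants may depend on it. Graphs are simple, and copies need not be induced. Algorithms are given $m$ and a parameter $T\ge 1$. They must succeed with probability $9/10$ over the stream order and their own coins.

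**Definition 1.1.** An *$(\varepsilon,T)$-estimate* of a number $\tau$ is a number within $\varepsilon\max\{\tau,T\}$ of $\tau$.

When $\tau\ge T$ this is a $(1\pm\varepsilon)$-approximation.

**Main result.** A natural join has a hypergraph $H$, whose vertices are the attributes and whose edges are the relations. Our theorem covers joins of any arity as well as subgraphs.

**Theorem 1.2.** *Let $H$ be a graph on $k$ vertices, none of them isolated, and let $\varepsilon\in(0,1/2)$. One pass over a random order stream of $m$ edges suffices to compute an $(\varepsilon,T)$-estimate of the number of copies of $H$, using*
$$O\left(1+\varepsilon^{-k-2}\cdot\frac{m^{\rho(H)}}{T}\right)$$
*words of space. The same holds for the number of answers to a natural join with hypergraph $H$ on $k$ attributes, when the $m$ tuples of its relations arrive in random order.*

**Corollary 1.3.** *If there are at least $T$ copies (or answers), the same space suffices to sample one, with output distribution within total variation distance $\varepsilon$ of uniform.*

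The gain over adversarial order can be exponential. Let $H$ be $K_4$ minus an edge, so that $\rho(H)=2$, and let $T=\Theta(m^2)$. For constant $\varepsilon$, Theorem 1.2 uses $O(1)$ words. One adversarial pass needs $\Omega(m)$ bits, by an Indexing reduction like that of [BOV13]. Alice inserts a bipartite graph, and Bob gives $\Theta(m)$ new common neighbors to vertices $u,v$ on opposite sides. There are $\Theta(m^2)$ copies if $uv$ is an edge, and none otherwise.

**Lower bounds.** Theorem 1.2 is optimal for infinitely many patterns. A *fractional packing* of $H$ gives nonnegative weights to the vertices, with total weight at most $1$ on each edge. The maximum total weight is $\rho(H)$.

**Theorem 1.4.** *Computing a $(1/3,T)$-estimate in one random order pass requires*

1. *$\Omega(\min\{m,\ m^{\lfloor k/2\rfloor}/T\})-O(\log m)$ bits for the cycle $C_k$, for every $k\ge5$;*
2. *$\Omega(\min\{m,\ m^{\rho(H)}/T\})-O(\log m)$ bits for every join with an attribute that lies in exactly two relations and has weight $1$ in some maximum fractional packing.*

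Since $\rho(C_k)=k/2$, the space complexity for even $k\ge6$ is $\min\{m,m^{k/2}/T\}$ up to polylogarithmic factors. The same conclusion, with $\rho(H)$ in place of $k/2$, holds for the joins in part 2.

**Cliques and cycles.** Theorem 1.2 gives sublinear space once $T\gg m^{\rho(H)-1}$. For cliques and odd cycles, the true threshold is smaller by a factor of $\sqrt m$. Define
$$\sigma(K_k)=\frac{k-3}{2}\quad(k\ge4),\qquad \sigma(C_k)=\lfloor k/2\rfloor-1\quad(k\ge5).$$

**Theorem 1.5.** *Let $H$ be one of these patterns, with $q$ edges. Fix constants $\varepsilon\in(0,1/3]$ and $\delta\in(0,1]$. Computing an $(\varepsilon,T)$-estimate in one random order pass*

1. *takes $O(m^{1-\delta/(2q+2)})$ words if $T\ge m^{\sigma(H)+\delta}$;*
2. *requires $\Omega(m)$ bits if $T\le c_H\,m^{\sigma(H)}$, for a constant $c_H>0$.*

We do not determine the exact space complexity of cliques and odd cycles above this threshold.

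### 1.1 Algorithmic Techniques

**Walks from windows.** The algorithm of [KKP22] takes step $i$ of a walk from the $i$th short window of the stream. A random template says which steps reuse an earlier edge. The remainder of the stream then reveals, approximately, the degrees along the walk, and these are used to correct its probability. We keep all three ingredients. Our walk assigns the vertices of $H$ one at a time, reading each value from an edge or tuple consistent with the values already chosen.

**Shared edges.** All trials use the same stream. In [KKP22] they are nearly independent because there are few of them, and they seldom meet at low degree vertices. We may need almost $m$ trials, and the rare successful ones may all meet.

Consider the join of $R(x,y)$, $S(y,z)$ and $U(x,z)$. Suppose that all answers have the same values of $x$ and $y$, and that this $y$ is the only partner of $x$ in $R$. With query access, the best way to find $y$ from $x$ is through $R$. In a stream, this works only if one particular tuple falls in one particular window. Repeating the trial does not help.

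**Prices.** We spread one unit of mass over the walks that lead to each answer, and estimate the total mass. The mass of a walk must have three properties:

1. It can be computed from the degrees along the walk, and is stable under small errors in them.
2. It is at most $O(m^{\rho})$ times the probability of taking the walk with query access.
3. The walks through any one stream item have total mass $O(m^{\rho-1})$, even if that item belongs to every answer.

Our main new ingredient is a recursion that gives each assigned vertex a *price* and achieves all three. With $s$ trials, the second property bounds the relative variance due to our coins by about $m^\rho/(sT)$. The third bounds the relative variance due to the stream order by about $m^\rho/(mT)$. Sharing the stream is therefore harmless whenever $s\le m$, and for larger $s$ we can store the input.

### 1.2 Lower Bound Techniques

For Theorem 1.4, we attach random neighbors to two vertices that are joined by many paths. Each common neighbor closes many cycles. Gadgets of this kind are standard in other stream models [BC17, KMPV19], where they encode a communication problem. That approach is weak here, since a player holding half of a random stream already sees a constant fraction of the common neighbors. We instead use the streaming switching lemma of Jaeger and Tessaro [JT19], which says that small memory cannot distinguish sampling with and without replacement. For cliques we use the random order encoding of Indexing from [KKP22], which is related to the techniques of [CCM16].

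### 1.3 Related Work

In one adversarial pass, Kane et al. [KMSS12] count patterns with $q$ edges and minimum degree at least two in $\widetilde O(m^q/T^2)$ space. In one random order pass, McGregor and Vorotnikova [MV20] count triangles in $\widetilde O(m/\sqrt T)$ space; see also [EGLM26]. Section 6 builds on the idea, from [CJ17, MV20], of recognizing heavy edges from a prefix of the stream. Four-cycles can be counted in $\widetilde O(m/\sqrt T)$ space with three passes [LNP26].

Estimating joins by weighted walks goes back to [LWYZ16]. With query access, the bound $m^\rho/T$ was extended from graphs to all joins in [DLT23, KHFH23]. The second of these papers also samples one attribute at a time and corrects by degrees. In that model there is no need for the third property above.

## 2 Basic Definitions and Claims

**Basic notation.** Write $[k]=\{1,\dots,k\}$. Let $H$ be a hypergraph on $[k]$ with $q$ nonempty edges that cover all vertices. A *fractional edge cover* is a vector $x\ge0$ with $\sum_{e\ni v}x_e\ge1$ for all $v$, and $\rho=\rho(H)$ is the minimum of $\sum_e x_e$.

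Each edge $e$ has a relation $R_e$, which is a set of maps from $e$ to a domain of values. These maps are *tuples*, and tuples of different relations are regarded as different. An *answer* is a sequence $\phi=(\phi_1,\dots,\phi_k)$ whose restriction to each $e$ lies in $R_e$. Let $J$ be the set of answers.

A word holds a domain value or an $O(\log(m/\varepsilon))$-bit number. We ignore rounding errors, which can be made polynomially small.

### 2.1 Stream Model

The tuples are partitioned into $m$ *items*, each containing at most $c=O(1)$ tuples. Put $N=cm$, so that $|R_e|\le N$ for all $e$.

For a join, each item is one tuple. For subgraph counting, an input edge $\{a,b\}$ is the item that contains, for every edge $e$ of $H$, both bijections from $e$ to $\{a,b\}$. Each copy of $H$ then corresponds to exactly $|\mathrm{Aut}(H)|$ injective answers.

As in [KKP22], we give the items independent uniform timestamps in $[0,1]$ and present them in increasing order. Our algorithms only ask which of a constant number of intervals contains each timestamp. To simulate this, we draw the numbers of items in these intervals from the multinomial distribution before the pass begins.

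### 2.2 Prices and Walks

Fix an answer $\phi$. For $0\le v\le k$, the *degree* $d_{e,v}$ is the number of tuples in $R_e$ that agree with $\phi$ on $e\cap[v]$. All degrees are at least $1$.

**Definition 2.1 (Prices).** The *prices* $w_1,\dots,w_k$ of $\phi$ are defined in order by
$$\frac1{w_v}=\frac1N\sum_{e\ni v}d_{e,v}\,W_{e,v-1},\qquad\text{where}\quad W_{e,v}=\prod_{u\in e\cap[v]}w_u .$$

The price $w_v$ depends only on $\phi_1,\dots,\phi_v$. Multiplying the definition by $w_v$ gives
$$\sum_{e\ni v}d_{e,v}\,\frac{W_{e,v}}{N}=1. \tag{1}$$

**Definition 2.2 (Walks and mass).** A *walk* for $\phi$ is a sequence of tuples $\omega=(t_1,\dots,t_k)$ such that, for each $v$, the tuple $t_v$ lies in a relation $R_{e_v}$ with $v\in e_v$ and agrees with $\phi$ on $e_v\cap[v]$. Its *mass* is
$$\mu(\omega)=\prod_{v=1}^k\frac{W_{e_v,v}}{N}.$$

A walk determines its answer, since $\phi_v=t_v(v)$. By (1), $\mu$ is a product probability distribution on the walks for each fixed answer.

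### 2.3 Algorithm

A *template* specifies, for each $v\in[k]$, an edge $e_v\ni v$ and a label, *new* or *old*. Let $\Pi$ be the set of templates, so $|\Pi|\le(2q)^k$. We assume that the window length $\eta$ satisfies $0<\eta\le4^{-2c}/k$.

> **Algorithm 1: WeightedWalk$(\eta)$**
>
> 1. Choose a uniformly random template, and set $K\leftarrow\emptyset$.
> 2. For $v=1,\dots,k$:
>    - If step $v$ is new, consider the items with timestamp in $[(v-1)\eta,v\eta)$. If it is old, consider the items in $K$.
>    - Let $F_v$ be the set of tuples of $R_{e_v}$ in these items that agree with $\phi$ on $e_v\cap[v-1]$. If $F_v=\emptyset$, return $Y=0$.
>    - Choose $t_v\in F_v$ uniformly, add its item to $K$, and set $\phi_v\leftarrow t_v(v)$.
> 3. For every $e$ and $v\in e$, compute the degree $\widehat d_{e,v}$ of $\phi$ using only the items in $K$ and the items with timestamp at least $k\eta$. If any of these degrees is $0$, return $Y=0$.
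> 4. Compute the mass $\widehat\mu$ of $(t_1,\dots,t_k)$ by Definitions 2.1 and 2.2, with $\widehat d$ in place of $d$.
> 5. Set $Q=|\Pi|\,\eta^{-|K|}\prod_v|F_v|$. Return $\phi$ and $Y=Q\widehat\mu$.

We call one execution a *trial*. With reservoir sampling in step 2, a trial takes $O(1)$ words. If it passes step 3, then $\phi$ is an answer, because $\widehat d_{e,\max e}>0$ certifies that the restriction of $\phi$ to $e$ lies in $R_e$.

Fix a set $A\subseteq J$. Let $Y_A=Y$ if the trial returns an element of $A$, and $Y_A=0$ otherwise. For the analysis, we also define an ideal output that uses the true degrees. Let $Y_A^*=Q\mu(\omega)$ if step 2 collects a walk $\omega$ for an element of $A$, and $Y_A^*=0$ otherwise.

## 3 Analysis of WeightedWalk

**Lemma 3.1.** *For every $A\subseteq J$:*

1. $\mathbb E[Y_A^*]=|A|$;
2. $0\le Y_A^*\le O(\eta^{-k}m^\rho)$ *always;*
3. $\mathbb E|Y_A-Y_A^*|=O(\eta|A|)$.

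### 3.1 Useful Technical Results

Put $\Lambda=(q^kN)^\rho=O(m^\rho)$.

**Claim 3.2.** *The prices have the following properties.*

1. *For every answer, $d_{e,v}W_{e,v}\le N$ for all $e$ and $0\le v\le k$.*
2. *For fixed $\phi_1,\dots,\phi_{v-1}$, we have $\sum_{\phi_v}1/w_v\le q$. The sum is over the values for which $(\phi_1,\dots,\phi_v)$ extends to an answer.*
3. *For every answer, $\prod_vw_v\le\Lambda$.*

*Proof.* Part 1 holds for $v=0$ because $|R_e|\le N$. For $v\in e$ it follows from (1). For $v\notin e$, neither factor changes between $v-1$ and $v$.

For part 2, each $e\ni v$ satisfies $\sum_{\phi_v}d_{e,v}\le d_{e,v-1}$, and $W_{e,v-1}$ does not depend on $\phi_v$. Part 1 then gives
$$\sum_{\phi_v}\frac1{w_v}\le\frac1N\sum_{e\ni v}d_{e,v-1}W_{e,v-1}\le q.$$

For part 3, note that $qw_v\ge1$ by part 2, and that $\prod_{v\in e}w_v\le N$ by part 1 with $v=k$. For an optimal fractional edge cover $x$, therefore,
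$$\prod_vw_v\le\prod_v(qw_v)^{\sum_{e\ni v}x_e}=\prod_e\Big(\prod_{v\in e}qw_v\Big)^{x_e}\le(q^kN)^\rho.\qquad\square$$

The next lemma adapts the analysis of degree estimates in [KKP22]. Its proof is in Appendix A.

**Lemma 3.3.** *Let $a\ge1$ be a constant. Suppose $d\ge1$ tuples are spread over items, at most $c$ to an item, and each item is lost independently with probability at most $\gamma\le4^{-2c}$. Let $\widehat d$ be the number of surviving tuples. Put $\psi=(d/\widehat d)^a-1$ if $\widehat d>0$, and $\psi=1$ otherwise. Then $\mathbb E[\psi]=O(\gamma)$.*

### 3.2 Proof of Lemma 3.1

Fix a walk $\omega$. Exactly one template can produce it. The tuples determine the edges $e_v$, and since the windows are disjoint, step $v$ must be old exactly when the item of $t_v$ was used at an earlier step.

Let $\Gamma_\omega$ be the event that each item of $\omega$ lies in the window of the first step that uses it. If $\omega$ uses $j$ distinct items, then $\Pr[\Gamma_\omega]=\eta^j\ge\eta^{-k}$.

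On a stream outside $\Gamma_\omega$, the trial cannot collect $\omega$. On a stream in $\Gamma_\omega$, it does so with probability $(|\Pi|\prod_v|F_v|)^{-1}$, where the sets $F_v$ are determined by $\omega$ and the stream. Hence
$$\mathbb E\big[Q\cdot\mathbf 1[\omega\text{ is collected}]\ \big|\ \text{stream}\big]=\frac{\mathbf 1[\Gamma_\omega]}{\Pr[\Gamma_\omega]}. \tag{2}$$

**Expectation.** Summing over the walks for elements of $A$ gives
$$Z:=\mathbb E[Y_A^*\mid\text{stream}]=\sum_\omega\mu(\omega)\frac{\mathbf 1[\Gamma_\omega]}{\Pr[\Gamma_\omega]}. \tag{3}$$
Thus $\mathbb E[Y_A^*]=\sum_\omega\mu(\omega)=|A|$.

**Upper bound.** At both new and old steps, $|F_v|\le d_{e_v,v-1}$. By Claim 3.2,
$$Q\mu(\omega)\le|\Pi|\eta^{-k}\prod_v\left(w_v\cdot\frac{d_{e_v,v-1}W_{e_v,v-1}}N\right)\le|\Pi|\eta^{-k}\Lambda.$$

**Estimated degrees.** Let $\widehat\mu(\omega)$ be the mass that the trial would compute after collecting $\omega$, or $0$ if it would stop in step 3. This is a function of $\omega$ and the stream. By (2),
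$$\mathbb E|Y_A-Y_A^*|=\sum_\omega\mu(\omega)\,\mathbb E\left[\left|\frac{\widehat\mu(\omega)}{\mu(\omega)}-1\right|\ \middle|\ \Gamma_\omega\right]. \tag{4}$$

Suppose that all the $\widehat d_{e,v}$ are positive, and let $\kappa\ge1$ be the largest ratio $d_{e,v}/\widehat d_{e,v}$. Write $\widehat w_v$ for the computed prices. Every term in Definition 2.1 is positive, so
$$\left|\ln\frac{\widehat w_v}{w_v}\right|\le\ln\kappa+\sum_{u<v}\left|\ln\frac{\widehat w_u}{w_u}\right|.$$
By induction, the left side is at most $2^{v-1}\ln\kappa$. It follows that $\widehat\mu/\mu\in[\kappa^{-a},\kappa^a]$ for $a=k2^k$.

Let $\psi_{e,v}$ be the quantity in Lemma 3.3 for $d_{e,v}$ and $\widehat d_{e,v}$. Whether or not some estimate is zero, we have
$$|\widehat\mu/\mu-1|\le\sum_e\sum_{v\in e}\psi_{e,v}.$$
Conditioned on $\Gamma_\omega$, the items of $\omega$ are always counted in step 3. Every other item is lost independently with probability $k\eta$. By Lemma 3.3, each conditional expectation in (4) is $O(\eta)$, which proves part 3. $\square$

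## 4 Near-Independence of Trials

Run $s$ trials on the same stream with independent coins. Let $\overline Y_A$ and $\overline Y_A^*$ be the averages of their actual and ideal outputs.

**Lemma 4.1.** $\displaystyle \mathrm{Var}\big(\overline Y_A^*\big)=O\left(\eta^{-k}\,|A|\,m^\rho\Big(\frac1s+\frac1m\Big)\right).$

The main step is to show that no item carries much mass.

**Lemma 4.2.** *For every item, the walks that use it have total mass $O(m^{\rho-1})$, summed over all answers.*

*Proof.* An item has at most $c$ tuples and a walk has $k$ steps. It therefore suffices to fix $t\in R_e$ and $v\in e$, and to bound the mass of the walks with $t_v=t$.

Let $S=e\cap[v]$. Only answers that agree with $t$ on $S$ have such walks. For each of these answers $\mu$ is a product distribution, so its walks with $t_v=t$ have total mass
$$\frac{W_{e,v}}N=\frac1N\prod_{u\in S}w_u\le\frac\Lambda N\prod_{u\notin S}\frac1{w_u},$$
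by part 3 of Claim 3.2.

We sum the last product over these answers, eliminating the coordinates in the order $\phi_k,\phi_{k-1},\dots,\phi_1$. This is valid because $w_u$ depends only on $\phi_1,\dots,\phi_u$. A coordinate in $S$ has only one possible value, and contributes a factor of $1$. A coordinate outside $S$ contributes a factor of at most $q$, by part 2 of Claim 3.2. The total mass is at most $q^k\Lambda/N=O(m^{\rho-1})$. $\square$

**Proof of Lemma 4.1.** Given the stream, the trials are independent with mean $Z$. Hence
$$\mathrm{Var}\big(\overline Y_A^*\big)\le\frac1s\,\mathbb E[(Y_A^*)^2]+\mathrm{Var}(Z).$$
Parts 1 and 2 of Lemma 3.1 give $\mathbb E[(Y_A^*)^2]=O(\eta^{-k}m^\rho|A|)$.

To bound $\mathrm{Var}(Z)$, consider the terms of (3) for walks $\omega$ and $\omega'$. If the walks share no item, these terms are independent. Otherwise their covariance is at most
$$\mu(\omega)\mu(\omega')\frac{\Pr[\Gamma_\omega\cap\Gamma_{\omega'}]}{\Pr[\Gamma_\omega]\Pr[\Gamma_{\omega'}]}\le\eta^{-k}\mu(\omega)\mu(\omega').$$
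A walk uses at most $k$ items. By Lemma 4.2, the walks that share an item with $\omega$ have total mass $O(m^{\rho-1})$. Summing over $\omega$ gives $\mathrm{Var}(Z)=O(\eta^{-k}|A|m^{\rho-1})$. $\square$

## 5 Proof of Theorem 1.2

**Correctness.** By Lemmas 3.1 and 4.1, there is a constant $C$ such that, for every $A\subseteq J$ and $s\le m$,
$$\mathbb E\big|\overline Y_A-|A|\big|\le C\eta|A|+C\sqrt{\eta^{-k}|A|\,m^\rho/s}.$$
Take $\eta$ to be a sufficiently small constant times $\varepsilon$. Then take $s=\lceil C'\varepsilon^{-k-2}m^\rho/T\rceil$ for a sufficiently large constant $C'$. If $s>m$, we store the stream and count exactly. Otherwise,
$$\mathbb E\big|\overline Y_A-|A|\big|\le\frac\varepsilon{20}|A|+\frac\varepsilon{20}\sqrt{|A|T}\le\frac\varepsilon{10}\max\{|A|,T\}. \tag{5}$$
By Markov's inequality, $\overline Y_A$ is an $(\varepsilon,T)$-estimate of $|A|$ with probability at least $9/10$.

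For a join, we take $A=J$. For subgraph counting, we take $A$ to be the set of injective answers and divide by $|\mathrm{Aut}(H)|$. In both cases, $Y_A$ can be computed from the output of a trial.

**Space complexity.** We keep either $s$ trials or $m<s$ items, each in $O(1)$ words. $\square$

**Proof of Corollary 1.3.** If the stream is stored, we sample exactly. Otherwise let $A$ be as above, so that $|A|\ge T$. Choose a trial with probability proportional to its value of $Y_A$ and return its answer. If all these values are zero, report failure.

For $B\subseteq A$, the output lies in $B$ with probability $\mathbb E[\overline Y_B/\overline Y_A]$, where $0/0=0$. Since $\overline Y_B\le\overline Y_A$,
$$\left|\frac{\overline Y_B}{\overline Y_A}-\frac{|B|}{|A|}\right|\le\frac{\big|\overline Y_A-|A|\big|+\big|\overline Y_B-|B|\big|}{|A|}.$$
Applying (5) to both sets bounds the expectation of the right side by $\varepsilon/5$. As $B$ is arbitrary, the output is within total variation distance $\varepsilon/5$ of uniform on $A$. A uniform injective answer gives a uniform copy. $\square$

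## 6 Sublinear Space for Cliques and Cycles

We now prove part 1 of Theorem 1.5. Write $\sigma=\sigma(H)$, and set
$$p=m^{-\delta/(2q+2)},\qquad D=\sqrt{m/p}.$$
We may assume that $m$ is large, since otherwise we store the graph. Let $\tau$ be the number of copies of $H$, and $\tau_e$ the number that contain the input edge $e$. Call an edge *low* if it has an endpoint of degree less than $D$.

**Claim 6.1.** *If $e$ is low and $f\ne e$, then at most $\Delta=O(m^\sigma/\sqrt p)$ copies contain both $e$ and $f$.*

*Proof.* For $K_k$, the two edges fix at least three vertices. The remaining $j\le k-3$ vertices form a clique. If $j\ne1$, there are $O(m^{j/2})$ such cliques [AGM13]. If $j=1$, the remaining vertex is adjacent to both endpoints of $e$, so there are fewer than $D$ choices. Both bounds suffice, as $\sigma\ge1/2$.

For $C_k$, fix the positions and orientations of $e$ and $f$ in the cycle. A run of $j$ consecutive remaining vertices is determined by $\lceil j/2\rceil$ oriented edges. There is either one run of length $k-3$, or two runs, possibly empty, of total length $k-4$. In both cases $\lfloor k/2\rfloor-1$ edges suffice, which gives $O(m^\sigma)$ copies. $\square$

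> **Algorithm 2: ScoreAndSample**
>
> 1. Store the set $P$ of edges with timestamp below $p$. Mark the vertices with at least $pD/2$ incident edges in $P$.
> 2. Give each later edge $e$ the score $\widehat\tau_e$, defined as $p^{-(q-1)}$ times the number of copies through $e$ whose other edges all lie in $P$.
> 3. Keep the $\lceil pm\rceil$ later edges of highest score, breaking ties by name. Also keep all later edges with two marked endpoints. Call these edges *certain*, and the other later edges *uncertain*.
> 4. In parallel, keep each later edge independently with probability $p$.
> 5. Give each copy formed by kept later edges the weight $p^{-j}$, where $j$ is its number of uncertain edges. Return the total weight.

**The prefix.** For the analysis, define $\widehat\tau_e$ by the same formula for every edge, so that $\mathbb E[\widehat\tau_e]=\tau_e$. If $e$ is low, each copy through $e$ shares a second edge with at most $q\Delta$ copies through $e$. Thus $\mathrm{Var}(\widehat\tau_e)\le q\Delta p^{-q}\tau_e$.

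Recall that $\sum_e\tau_e=q\tau$. By the Chernoff and Markov inequalities, all of the following hold with probability at least $0.95$:

- $|P|\le2pm$, and every vertex of degree at least $D$ is marked. Here we use $pD=\sqrt{pm}\ge m^{1/4}$.
- At most $100qp\tau$ copies have an edge in $P$.
- $\sum_e\widehat\tau_e\le100q\tau$.
- $\sum_{e\text{ low}}(\widehat\tau_e-\tau_e)^2\le100q^2\Delta p^{-q}\tau$.

**Correctness.** Fix such a set $P$. It determines which edges are certain. Over the coins of step 4, the output is an unbiased estimate of the number of copies with no edge in $P$, which is $(1-o(1))\tau$. Its variance is at most $p^{-q}\sum_{e\text{ uncertain}}\tau_e^2$, since copies with no common uncertain edge contribute independently.

Every uncertain edge is low and has score at most $100q\tau/(pm)$. Using $\tau_e^2\le2\widehat\tau_e^2+2(\widehat\tau_e-\tau_e)^2$, we find that the variance is
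$$O\left(\frac{p^{-q-1}\tau^2}{m}+p^{-2q}\Delta\tau\right)=O\left(\frac{\tau^2}{\sqrt m}+pT\tau\right).$$
The last step uses $p^{-q-1}\le\sqrt m$ and $T\ge m^\sigma p^{-2q-2}$. By Chebyshev's inequality, the output is an $(\varepsilon,T)$-estimate with conditional probability $1-o(1)$.

**Space complexity.** At most $8m/D=8\sqrt{pm}$ vertices are marked, and they span $O(pm)$ edges. Step 4 keeps at most $2pm$ edges with probability $1-o(1)$. Scores and the output are computed by enumerating stored edges. We may therefore stop any run that exceeds $O(pm)$ words, and still succeed with probability at least $9/10$. $\square$

## 7 Lower Bounds

### 7.1 Cycles and Joins

We use the following form of the switching lemma of [JT19]. A proof is included in Appendix A.

**Lemma 7.1.** *Consider an algorithm with $S$ bits of memory that reads $n$ elements of a universe of size $U\ge2n$. It may know the step number and use fresh randomness. Its final states under uniform sampling with and without replacement have total variation distance at most $\sqrt{n(S+\ln(U+1))/U}$.*

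**Input distributions.** Let $L\ge2n$. Consider two distributions on sequences of $n$ pairs from $[L]\times\{1,2\}$:

- **YES:** the pairs are sampled without replacement.
- **NO:** the first coordinates are sampled without replacement, and the second coordinates are independent and uniform.

A *collision* is a value $z$ such that both $(z,1)$ and $(z,2)$ occur. NO sequences have no collisions.

**Lemma 7.2.** *Let $100\le r\le n/32$ and $L=\lfloor n^2/(16r)\rfloor$. A YES sequence has at least $r$ collisions with probability at least $0.98$. Distinguishing YES from NO with advantage $3/4$ requires $\Omega(n/r)-O(\log n)$ bits.*

*Proof.* The expected number of collisions is $\lambda=\frac{n(n-1)}{2(2L-1)}\ge\frac{n^2}{8L}\ge2r$. The collision indicators are pairwise negatively correlated, so the variance is at most $\lambda$. The probability of fewer than $r$ collisions is thus at most $4/\lambda\le0.02$.

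For the second statement, compare each distribution with a sequence of independent uniform pairs. For YES, apply Lemma 7.1 with $U=2L$. For NO, apply it with $U=L$, treating the second coordinates as fresh randomness. The advantage is at most $2\sqrt{n(S+\ln(2L+1))/L}$. Hence $S+O(\log n)=\Omega(L/n)=\Omega(n/r)$. $\square$

**Proof of Theorem 1.4.** We encode a sequence of $n=\Theta(m)$ pairs as an instance. Each collision will create at least $M$ copies or answers of its own, and an instance without collisions will have none.

*Cycles.* Let $h=\lfloor k/2\rfloor$ and $n=\lfloor m/k\rfloor$. Take vertices $b_1,\dots,b_h$, and give each consecutive pair $n$ new common neighbors. Put $u_1=b_1$. If $k$ is even, put $u_2=b_h$. If $k$ is odd, let $u_2$ be a new vertex adjacent to $b_h$. Every cycle in this fixed graph has length four, and there are $M=n^{h-1}$ paths of length $k-2$ from $u_1$ to $u_2$.

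Add $[L]$ as a set of new vertices, and encode $(z,i)$ as the edge $zu_i$. Pad with isolated edges to reach $m$ edges. Without collisions the encoded edges are pendant, so there is no $k$-cycle. Each collision closes all $M$ paths into $k$-cycles.

*Joins.* Let $y$ be a maximum fractional packing with $y_v=1$, where $v$ lies in exactly two edges, $e_1$ and $e_2$. Let $n=\lfloor m/q\rfloor$. Give each attribute $u\ne v$ a domain of size $\lfloor n^{y_u}\rfloor$. Make every relation that avoids $v$ complete, so that it has at most $n$ tuples.

The attributes of $e_1$ and $e_2$ other than $v$ have weight zero, and so have only one value each. Encode $(z,i)$ as the tuple of $R_{e_i}$ with value $z$ at $v$. Pad $R_{e_1}$ with fresh values of $v$ to reach $m$ tuples in total. The number of answers is the number of collisions times $M=\prod_{u\ne v}\lfloor n^{y_u}\rfloor=\Omega(n^{\rho-1})$.

*The reduction.* Under both YES and NO, the order of the pairs is uniform given the set of pairs. Insert the fixed items in random order at uniformly random positions. The result is a uniformly ordered stream of the instance.

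Set $r=\max\{100,\lceil T/M\rceil\}$. If $r>n/32$, the claimed bound is trivial. Otherwise, testing whether the estimate exceeds $T/2$ distinguishes YES from NO with advantage at least $0.98\cdot0.9-0.1>3/4$. By averaging, we may fix the algorithm's coins and the placement of the fixed items, so the reduction needs no extra memory. We extend the algorithm's transitions arbitrarily to streams with repeated items. Lemma 7.2 now gives
$$S\ge\Omega(\min\{n,\ nM/T\})-O(\log n),$$
which proves both parts. $\square$

Part 1 also gives part 2 of Theorem 1.5 for cycles.

### 7.2 Cliques

In the Indexing problem, Alice has a uniform bit string, Bob has an independent uniform index, and Bob must guess the indexed bit from one message. Any constant success probability above $1/2$ requires a message of length linear in the length of the string; see [KKP22] for a proof.

**Graph distribution.** Take vertex sets $V_1,V_2$ of size $n=\Theta(\sqrt m)$, and a uniform bit for each pair in $V_1\times V_2$. Each pair has one *slot*. The slot holds the edge joining the pair if its bit is $1$, and a dummy isolated edge otherwise. For a uniform pair $I$, two *selector* edges join a new vertex $z$ to the two vertices of $I$.

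Add $k-3$ independent sets of size $n$. Join them completely to one another and to $V_1\cup V_2\cup\{z\}$. Pad with isolated edges to reach $m$ edges.

A $k$-clique must contain a triangle inside $V_1\cup V_2\cup\{z\}$. The graph therefore has $n^{k-3}=\Theta(m^{\sigma(K_k)})$ copies of $K_k$ if the bit of $I$ is $1$, and none otherwise.

**Proof of Theorem 1.5, part 2, for cliques.** Suppose $T\le n^{k-3}$. Using public randomness, the players choose a uniform order of the slots, the two selectors and the fixed edges. Alice runs the algorithm up to just before the first selector, filling the slots with her bits. She sends its state to Bob. He finishes the stream, using his index $I$ for the selectors and fresh random bits for the remaining slots. The resulting graph has the distribution above, and its edges arrive in uniformly random order.

With probability $1/3$, the slot of $I$ precedes both selectors. Bob knows when this happens, and he then answers $1$ exactly when the estimate exceeds $T/2$. Otherwise he guesses. He is correct with probability at least
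$$\left(\frac13-\frac1{10}\right)+\frac23\cdot\frac12=\frac{17}{30}>\frac12.$$
The state must therefore have $\Omega(n^2)=\Omega(m)$ bits. $\square$

## A Omitted Proofs of Technical Results

**Proof of Lemma 3.3.** Let $B=d-\widehat d$, so that $\mathbb E[B]\le\gamma d$. If $B\le d/2$, convexity gives $\psi=(1-B/d)^{-a}-1\le2^{a+1}B/d$. This case contributes $O(\gamma)$ to the expectation.

If $B>d/2$, then $\psi\le d^a$. In this case at least $j=\lfloor d/(2c)\rfloor+1$ of the at most $d$ items holding the tuples are lost. This has probability at most $2^d\gamma^j\le\gamma\,4^{2c}\,2^{-d}$. Since $d^a2^{-d}$ is bounded, this case also contributes $O(\gamma)$. $\square$

**Proof of Lemma 7.1.** We use natural logarithms. Let $M_i$ and $M_i'$ be the states after $i$ samples without and with replacement, respectively. In the first experiment, let $P$ be the set of the first $i$ samples and let $X$ be the next sample. By data processing and the chain rule,
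$$\mathrm{KL}(M_{i+1}\|M'_{i+1})\le\mathrm{KL}(M_i\|M_i')+\mathbb E\big[\mathrm{KL}\big((X\mid M_i)\,\|\,\text{uniform}\big)\big].$$

Put $\alpha=i/U$ and $\alpha_z=\Pr[z\in P\mid M_i]$. Then $\Pr[X=z\mid M_i]=(1-\alpha_z)/(U-i)$. We bound KL divergence by $\chi^2$ divergence and then apply Pinsker's inequality to each $z$. This shows that the last term above is at most
$$\frac{U}{(U-i)^2}\sum_z\mathbb E(\alpha_z-\alpha)^2\le\frac2U\sum_zI\big(M_i;\mathbf 1[z\in P]\big).$$

Write $\mathrm{Ent}$ for entropy and $h$ for the binary entropy function. By subadditivity, the sum of mutual informations is at most
$$Uh(\alpha)-\mathrm{Ent}(P\mid M_i)\le Uh(\alpha)-\ln\binom Ui+S\le\ln(U+1)+S.$$
Summing over the $n$ steps gives $\mathrm{KL}(M_n\|M_n')\le2n(S+\ln(U+1))/U$. Pinsker's inequality completes the proof. $\square$
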